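\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\renewcommand{\H}{\mathrm{H}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\inv}{inv}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{namedtheorem}{Theorem}
\renewcommand{\thenamedtheorem}{\Alph{namedtheorem}}
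\newtheorem{namedcorollary}[namedtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Rational torsion and splitting gerbes by genus $1$ curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine which $\mu_N$-gerbes over a global field are split by a genus $1$ curve. Up to a condition at the real places, a gerbe of order $M$ is split exactly when some elliptic curve over the field has a rational point of order $M$. We also show that a Brauer class of index $n$ over a global field is split by a genus $1$ curve of index $n$, the least possible value, and that cyclic $\mu_6$-gerbes and cyclic algebras of degree $7$ are split by genus $1$ curves over every field.
\end{abstract}

\section{Introduction}

A question of Clark and Saltman asks whether a given Brauer class over a field $k$ dies on some genus $1$ curve over $k$. (Curves are smooth, proper, and geometrically connected.) The answer is yes in index at most $5$, by work of Swets and of de Jong and Ho~\cite{dJH}, and it is no in general, by work of Reichstein and Scavia~\cite{RS}. Antieau and Auel~\cite{AA} gave a positive answer in index $7$ over global fields. Antieau, Auel, and Scavia~\cite{AAS} have since done so for all classes over number fields.

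The result in index $7$ came from a theorem about a finer problem. We use fppf cohomology and identify $\H^2(k,\mu_N)$ with $\Br(k)[N]$. A variety $X$ \emph{splits the $\mu_N$-gerbe} $\beta\in\H^2(k,\mu_N)$ if $\beta$ vanishes in $\H^2(X,\mu_N)$. This is stronger than vanishing in $\Br(X)$. The main theorem of Antieau and Auel \cite[Thm.~A]{AA} provides a genus $1$ curve splitting $\beta$ in three situations:
\begin{itemize}
\item $N\leq 5$ and $\beta$ is \emph{cyclic}, that is, $\beta=\chi\cup c$ with $\chi\in\H^1(k,\bZ/N)$ and $c\in k^\times$;
\item $N=6,7,10$ and $k$ is global;
\item $N=8,9,12$ and $k$ is a global field containing $\zeta_8$, $\zeta_9+\zeta_9^{-1}$, $\zeta_4$, respectively.
\end{itemize}
They also note that Mazur's theorem excludes the primes $N\geq 11$ over $\bQ$. The main results of~\cite{AAS} concern Brauer classes only. We solve the problem for gerbes over every global field. Over $\bQ$ the answer is as follows.

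\begin{theorem*}
A $\mu_N$-gerbe over $\bQ$ is split by a genus $1$ curve if and only if its order is at most $10$ or is equal to $12$.
\end{theorem*}

The general statement holds for all $N$, including multiples of the characteristic, and it allows the Jacobian to be chosen in advance.

\begin{namedtheorem}\label{thm:a}
Let $E$ be an elliptic curve over a global field $k$. A $\mu_N$-gerbe $\beta\in\H^2(k,\mu_N)$ is split by an $E$-torsor if and only if there is a point $P\in E(k)[N]$ such that
\begin{enumerate}
\item[{\rm (i)}] the order of $\beta$ divides the order of $P$, and
\item[{\rm (ii)}] $P$ lies outside the identity component of $E(k_v)$ for each real place $v$ with $\beta_v\neq 0$.
\end{enumerate}
\end{namedtheorem}

\begin{namedcorollary}\label{cor:b}
Let $\beta$ be a $\mu_N$-gerbe of order $M$ over a global field $k$.
\begin{enumerate}
\item[{\rm (1)}] If $M\leq 10$ or $M=12$, then $\beta$ is split by a genus $1$ curve.
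\item[{\rm (2)}] Suppose that $\beta$ vanishes at all real places of $k$, as it does when $M$ is odd. Then $\beta$ is split by a genus $1$ curve if and only if some elliptic curve over $k$ has a rational point of order $M$.
\end{enumerate}
\end{namedcorollary}

Part (1) removes all the hypotheses on roots of unity from \cite[Thm.~A]{AA}, and the case $k=\bQ$ shows that its list of orders cannot be enlarged. The proof in~\cite{AA} moves the Jacobian along a rational modular curve $X_1(N)$. Part (2) says that one noncuspidal rational point is enough, whatever the genus of $X_1(N)$. We start from the same isogeny as~\cite{AA}, but we allow torsors of arbitrary period. The obstruction to finding one lies in $\H^2$ of an elliptic curve, which is known to be detected at the real places.

\begin{example*}
There is an elliptic curve over $\bQ(\sqrt{17})$ with a rational point of order $13$~\cite{Reichert}. Its torsors split every $\mu_{13}$-gerbe over every number field containing $\sqrt{17}$. The periods of these torsors cannot be bounded; see Remark~\ref{rem:period}.
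\end{example*}

For Brauer classes, on the other hand, we obtain the optimal bound. The \emph{index} of a curve is the least positive degree of a divisor on it. If a curve splits $\alpha$, then so do the residue fields of its closed points, so its index is a multiple of the index of $\alpha$.

\begin{namedtheorem}\label{thm:c}
Over a global field $k$, every Brauer class of index $n$ is split by a genus $1$ curve of index $n$. Moreover, for every Severi--Brauer variety $V$ of dimension $n-1\geq 2$ over $k$, there is a genus $1$ curve which embeds as a twisted elliptic normal curve both in $V$ and in $\bP^{n-1}_k$.
\end{namedtheorem}

A twisted elliptic normal curve is a genus $1$ curve that is geometrically embedded by a complete linear system. Over number fields, the existence of such a curve in $V$ is \cite[Thm.~1.2]{AAS}, proved by the fibration method; this gives a splitting curve of index dividing $n^2$. Our argument is different and applies in all characteristics. We prescribe a torsor at every place but one and let reciprocity handle the last place. This device goes back to Scholz and Reichardt, and Clark and Sharif~\cite{CS} also use auxiliary places to control period-index obstructions. As in the local-global principle \cite[Thm.~1.3]{AAS}, we use a Jacobian with large Galois image.

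Finally, in two cases we can do without the global field.

\begin{namedtheorem}\label{thm:d}
Let $k$ be any field.
\begin{enumerate}
\item[{\rm (1)}] Every cyclic $\mu_6$-gerbe over $k$ is split by a genus $1$ curve.
\item[{\rm (2)}] Every cyclic algebra of degree $7$ over $k$ is split by a genus $1$ curve. More precisely, for each $c\in k^\times$ there is an elliptic curve $E$ over $k$ such that, for every $\chi\in\H^1(k,\bZ/7)$, the $6$-dimensional Severi--Brauer variety of $\chi\cup c$ contains a twisted elliptic normal curve with Jacobian $E$.
\end{enumerate}
\end{namedtheorem}

Division algebras over global fields are cyclic, so part (2) contains the index $7$ theorem of~\cite{AA}. It needs no roots of unity. Cyclic algebras were known to be split by genus $1$ curves in the presence of an elliptic curve with full level structure \cite[Thm.~C]{AA}, and over large fields (see \cite[\S1]{AAS}). Over arbitrary fields we do not settle the case of cyclic algebras of degree at least $8$, nor that of cyclic $\mu_N$-gerbes for $N=7,8,9,10,12$.

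\paragraph{Outline.} Section~\ref{sec:pairings} collects the pairings and duality theorems that we use. Section~\ref{sec:proofs} contains the proofs. It begins with a form of Theorem~\ref{thm:a} for abelian varieties, and the proofs of Theorems~\ref{thm:c} and~\ref{thm:d} can be read independently of this. Appendix~\ref{app} verifies two identities needed for Theorem~\ref{thm:d}.

\section{Pairings and duality}\label{sec:pairings}

Some of the standard compatibilities below hold only up to a sign that depends on conventions. No argument is affected by these signs.

\subsection{The Tate pairing}

Let $A$ be an abelian variety over a field $k$, with dual $\widehat A$. We identify an elliptic curve with its dual. For an $A$-torsor $X$ there is an exact sequence
\[
0\to\Pic(X)\to\Pic_{X/k}(k)\xrightarrow{\partial_X}\Br(k)\to\Br(X),
\]
and $\partial_X=0$ if $X$ has a rational point. The restriction of $\partial_X$ to $\Pic^0_{X/k}(k)=\widehat A(k)$ defines the bilinear Tate pairing
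\[
\widehat A(k)\times\H^1(k,A)\to\Br(k),\qquad [P,X]=\partial_X(P).
\]
Equivalently, $[P,-]$ is the boundary map of the extension given by $P\in\widehat A(k)=\Ext^1(A,\Gm)$; see \cite[\S2.1]{AA}. The next two lemmas recast the constructions of \cite[\S\S3.1--3.2]{AA}.

\begin{lemma}\label{lem:kernel}
The $\mu_N$-gerbes split by $X$ are exactly the classes $[P,X]$ with $P\in\widehat A(k)[N]$.
\end{lemma}

\begin{proof}
The Leray spectral sequence for $\mu_N$ gives an exact sequence
\[
\Pic_{X/k}(k)[N]\to\H^2(k,\mu_N)\to\H^2(X,\mu_N).
\]
By naturality for $\mu_N\to\Gm$, the first map is the restriction of $\partial_X$. Its source is $\widehat A(k)[N]$, because the geometric N\'eron--Severi group of $X$ is torsion-free.
\end{proof}

\begin{lemma}\label{lem:isogeny}
Let $\Lambda\subseteq\widehat A(k)$ be a finite subgroup, and let $A'\to A$ be the isogeny dual to $\widehat A\to\widehat A/\Lambda$. There is an exact sequence
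\[
\H^1(k,A)\xrightarrow{X\mapsto[-,X]}\Hom(\Lambda,\Br(k))\longrightarrow\H^2(k,A'),
\]
compatible with extension of the ground field.
\end{lemma}

\begin{proof}
The kernel $G$ of $A'\to A$ is Cartier dual to $\Lambda$, and the boundary map $\Lambda=\Hom(G,\Gm)\to\Ext^1(A,\Gm)$ is the inclusion. In other words, the pushout of $0\to G\to A'\to A\to 0$ along $P\colon G\to\Gm$ is the extension given by $P$. Since $G$ is a product of groups $\mu_m$, the natural map $\H^2(k,G)\to\Hom(\Lambda,\Br(k))$ is bijective. The sequence is therefore part of the long exact sequence of the isogeny.
\end{proof}

\subsection{The period-index obstruction}

Let $E$ be an elliptic curve over $k$ and let $n\geq 2$. We recall some facts due to O'Neil~\cite{ONeil} and Zarhin~\cite{Zarhin}; see \cite[\S2.4]{AA} for a treatment in all characteristics.

By twisting $(E,n\cdot 0_E)$, a class $\xi\in\H^1(k,E[n])$ gives a pair $(X,D)$, where $X$ is the image of $\xi$ in $\H^1(k,E)$ and $D\in\Pic_{X/k}(k)$ has degree $n$. Every such pair arises in this way. Put $\Ob(\xi)=\partial_X(D)$. The class $D$ maps $X$ to a Severi--Brauer variety of dimension $n-1$ with Brauer class $\Ob(\xi)$, and for $n\geq 3$ it embeds $X$ as a twisted elliptic normal curve. In particular $n\Ob(\xi)=0$.

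Write $\kappa\colon E(k)\to\H^1(k,E[n])$ for the Kummer map, and form cup products by means of the Weil pairing. Then
\begin{align}
\Ob(\xi+\kappa(Q))&=\Ob(\xi)\pm[Q,X],\label{eq:shift}\\
\Ob(\xi+\eta)&=\Ob(\xi)+\Ob(\eta)+\xi\cup\eta,\label{eq:quadratic}\\
2\Ob(\xi)&=\xi\cup\xi.\label{eq:double}
\end{align}

\subsection{Arithmetic duality}

Now let $k$ be a global field. We quote three theorems, each of which includes the $p$-primary part in characteristic $p$.

\begin{theorem}[{Tate, Milne; \cite[I.3.4, I.3.7, III.7.8]{ADT}}]\label{thm:local}
If $v$ is a finite place, the Tate pairing identifies $\H^1(k_v,A)$ with the Pontryagin dual of $\widehat A(k_v)$. If $v$ is archimedean, it identifies $\H^1(k_v,A)$ with the dual of the elementary abelian $2$-group $\pi_0(\widehat A(k_v))$.
\end{theorem}

\begin{theorem}[{\cite[I.6.24, I.6.26(c)]{ADT}, \cite[\S3]{GAT}}]\label{thm:H2}
For every abelian variety $A$ over $k$, the map
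\[
\H^2(k,A)\to\bigoplus_{v\ \mathrm{real}}\H^2(k_v,A)
\]
is injective.
\end{theorem}

Theorem~\ref{thm:H2} does not assume that any Tate--Shafarevich group is finite. By Poitou--Tate duality, it follows from the vanishing of
\[
\varprojlim_n\ \ker\Bigl(\H^1(k,\widehat A[n])\to\prod_v\H^1(k_v,\widehat A[n])\Bigr),
\]
which is due to Serre away from the characteristic and to Gonz\'alez-Avil\'es and Tan in general.

\begin{theorem}[{Poitou--Tate duality; \cite[I.4.10]{ADT}, \cite{GA}, \cite{Ces}}]\label{thm:PT}
Let $E$ be an elliptic curve over $k$. Each group $\H^1(k_v,E[n])$ is locally compact and is self-dual under the cup product. The Kummer map is continuous and open, and $\kappa(E(k_v))$ is its own annihilator. In the restricted product of the groups $\H^1(k_v,E[n])$ with respect to these subgroups, the image of $\H^1(k,E[n])$ is its own annihilator.
\end{theorem}

We also use the finiteness of the Selmer group $\Sel_n(E)$; see~\cite{Milne70} when the characteristic divides $n$. The last fact we need is a theorem of Lichtenbaum~\cite{Lichtenbaum}, whose proof works in any characteristic.

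\begin{lemma}\label{lem:localindex}
An $E$-torsor $X$ over $k_v$ of order $m$ in $\H^1(k_v,E)$ has a line bundle of degree $m$.
\end{lemma}

\begin{proof}
Choose $D\in\Pic_{X/k_v}(k_v)$ of degree $m$. Then $\partial_X(D)\in\Br(k_v)[m]$. By Theorem~\ref{thm:local}, the character $[-,X]$ has order $m$, so its image is all of $\Br(k_v)[m]$. Hence $\partial_X(D-Q)=0$ for some $Q\in E(k_v)$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Prescribing the Tate pairing on torsion points}

Together with Lemma~\ref{lem:kernel}, the following theorem describes all the groups of $\mu_N$-gerbes that are split by torsors under a given abelian variety.

\begin{theorem}\label{thm:torsion}
Let $A$ be an abelian variety over a global field $k$, let $\Lambda\subseteq\widehat A(k)$ be a finite subgroup, and let $\phi\colon\Lambda\to\Br(k)$ be a homomorphism. The following are equivalent.
\begin{enumerate}
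\item[{\rm (a)}] There is an $A$-torsor $X$ with $[P,X]=\phi(P)$ for all $P\in\Lambda$.
\item[{\rm (b)}] For each real place $v$, we have $\phi(P)_v=0$ whenever $P\in\Lambda$ lies in the identity component of $\widehat A(k_v)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:local} shows that (a) implies (b). Assume (b), and let $v$ be a real place. The localization $\phi_v\colon\Lambda\to\Br(k_v)=\bZ/2$ factors through the image of $\Lambda$ in the $\bF_2$-vector space $\pi_0(\widehat A(k_v))$, and so it is induced by a character of that space. By Theorem~\ref{thm:local}, we have $\phi_v=[-,X_v]$ for some $X_v\in\H^1(k_v,A)$.

Let $\gamma\in\H^2(k,A')$ be the image of $\phi$ in the sequence of Lemma~\ref{lem:isogeny}. The same sequence over $k_v$ shows that $\gamma_v=0$ for every real $v$. Theorem~\ref{thm:H2}, applied to $A'$, gives $\gamma=0$. Exactness over $k$ now gives (a).
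\end{proof}

\subsection{Proof of Theorem~\ref{thm:a}}

\begin{proof}[Proof of Theorem~\ref{thm:a}]
If an $E$-torsor $X$ splits $\beta$, then $\beta=[P,X]$ for some $P\in E(k)[N]$ by Lemma~\ref{lem:kernel}. Bilinearity gives (i), and Theorem~\ref{thm:local} gives (ii).

Conversely, let $P$ satisfy (i) and (ii). By (i), there is a homomorphism $\phi\colon\langle P\rangle\to\Br(k)$ with $\phi(P)=\beta$. Let $v$ be a real place with $\beta_v\neq 0$. By (ii), a multiple $mP$ lies in the identity component of $E(k_v)$ only if $m$ is even, and then $m\beta_v=0$. Theorem~\ref{thm:torsion} therefore provides $X$ with $[P,X]=\beta$, and $X$ splits $\beta$ by Lemma~\ref{lem:kernel}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:b}]
Every genus $1$ curve is a torsor under its Jacobian, and $M$ divides $N$. So (2) follows from Theorem~\ref{thm:a}.

Let $M\leq 10$ or $M=12$. The standard one-parameter families \cite{Kubert}, \cite[App.~A]{AA} give an elliptic curve with a point of order $M$ over every infinite field. By (2), it remains to treat the case where $k$ is a number field and $M$ is even. It suffices to find an elliptic curve $E$ over $\bQ$ with a rational point $P$ of order $M$ outside the identity component of $E(\bR)$, since $P$ then satisfies (ii) at every real place of $k$.

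For $M=2$, take $y^2=x^3-x$ and $P=(0,0)$. For $M\geq 4$, the fine moduli scheme $Y_1(M)$ is open in $\bP^1_\bQ$, so its rational points are dense in $Y_1(M)(\bR)$. The condition on $P$ is open in $Y_1(M)(\bR)$. It holds for the real Tate curve with $E(\bR)=\bR^\times/(2^{-M})^{\bZ}$ and the point $P=-1/2$, which has order $M$.
\end{proof}

The theorem over $\bQ$ in the introduction follows. One direction is Corollary~\ref{cor:b}(1). For the other, Theorem~\ref{thm:a} shows that a gerbe of order $M$ can be split only if some elliptic curve over $\bQ$ has a rational point of order $M$, and Mazur's theorem~\cite{Mazur} then gives $M\leq 10$ or $M=12$.

\begin{remark}\label{rem:period}
Let $k$ be a number field and suppose that $X_1(N)$ has genus at least $2$. By Faltings's theorem, there are only finitely many pairs $(E,P)$ over $k$ with $P$ of order $N$. Given $m\geq 1$, Chebotarev's theorem provides a finite place $v$ such that $P\in mE(k_v)$ for all of these pairs. Then $[P,X]_v=0$ whenever $X$ has period dividing $m$. By Lemma~\ref{lem:kernel}, no genus $1$ curve of period dividing $m$ splits a $\mu_N$-gerbe with invariant $1/N$ at $v$. So $N$-descent alone cannot prove Theorem~\ref{thm:a}, and Theorem~\ref{thm:c} does not extend to gerbes.
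\end{remark}

\subsection{Approximation away from one place}

Let $k$ be a global field and let $n\geq 2$. Write $n'$ for the largest divisor of $n$ that is invertible in $k$. We call an elliptic curve $E$ over $k$ \emph{$n$-general} if
\begin{itemize}
\item the image of the Galois action on $E[n']$ contains $\SL_2(\bZ/n')$, and
\item in case $k$ has characteristic $p>0$, the invariant $j(E)$ is not a $p$th power in $k$.
\end{itemize}
The use of a transvection in the next proof is familiar from the theory of Euler systems.

\begin{lemma}\label{lem:place}
Let $E$ be $n$-general, let $H\subseteq\H^1(k,E[n])$ be a finite subgroup, and let $\theta\colon H\to\bQ/\bZ$ be a homomorphism. There are infinitely many places $w$ such that $\theta$ vanishes on the kernel of $H\to\H^1(k_w,E[n])$.
\end{lemma}

\begin{proof}
Suppose first that $k$ has characteristic $p>0$. We claim that $\H^1(k,E[p^a])\to\H^1(k_w,E[p^a])$ is injective for all $a$ and $w$. If $E$ had a point $Q$ of order $p$ over the separable closure $k^s$, then $E$ would be the Frobenius twist of $E/\langle Q\rangle$ over $k^s$, and $j(E)$ would lie in $k\cap(k^s)^p=k^p$. So $E[p^a](k^s)=0$. Now let $Y$ be an $E[p^a]$-torsor with a $k_w$-point. As $Y$ is finite and $k_w/k$ is separable, $Y$ has a $k^s$-point. This point is unique, hence rational, which proves the claim.

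We may therefore assume that $n=n'$, and view $\theta$ as a map to $\bZ/n$. Let $\rho$ be the Galois representation on $E[n]$ and fix a basis $e_1,e_2$. Put $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\Gamma=\rho^{-1}\langle u\rangle$. For $g\in\Gamma$ we have $(g-1)E[n]\subseteq\langle e_1\rangle$. Evaluation of cocycles thus gives a well-defined bilinear pairing
\begin{equation}\label{eq:eval}
H\times\Gamma\to E[n]/\langle e_1\rangle=\bZ/n.
\end{equation}

We show that its kernel in $H$ is zero. Let $z$ be a cocycle with $z(\Gamma)\subseteq\langle e_1\rangle$. The set $z(\ker\rho)$ is an $\SL_2(\bZ/n)$-stable subgroup of $\langle e_1\rangle$, so it is zero. Hence $z$ is a cocycle on the image of $\rho$. Its class is trivial on $\langle u\rangle$, because $z(u)\in\langle e_1\rangle=(u-1)E[n]$. It is then also trivial on the conjugate subgroup generated by the transpose $u'$ of $u$. So $z(u)=ye_1$ and $z(u')=xe_2$ for some $x,y\in\bZ/n$. After subtracting the coboundary of $xe_1+ye_2$, the cocycle vanishes on $\langle u,u'\rangle=\SL_2(\bZ/n)$. This subgroup is normal and fixes no nonzero vector, so the class of $z$ is zero by inflation-restriction.

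It follows that \eqref{eq:eval} maps $\Gamma$ onto $\Hom(H,\bZ/n)$. Choose $g\in\Gamma$ mapping to $\theta$. Let $L/k$ be a finite Galois extension through which $\rho$ and cocycles for all elements of $H$ factor. By Chebotarev's theorem, infinitely many places $w$ are unramified in $L$ and have $g|_L$ as a Frobenius element. If $\eta\in H$ vanishes at such a place, then $\eta(g)\in(g-1)E[n]\subseteq\langle e_1\rangle$, so $\theta(\eta)=0$.
\end{proof}

\begin{proposition}\label{prop:approx}
Let $E$ be $n$-general and let $S$ be a finite set of places. For each $v\in S$, fix a class $\xi_v\in\H^1(k_v,E[n])$ and an open subgroup $U_v\subseteq E(k_v)$. There are a place $w\notin S$ and a class $\xi\in\H^1(k,E[n])$ whose localization lies in $\xi_v+\kappa(U_v)$ for $v\in S$ and in $\kappa(E(k_v))$ for $v\notin S\cup\{w\}$.
\end{proposition}

\begin{proof}
For $v\notin S$, put $\xi_v=0$ and $U_v=E(k_v)$. Let $H$ be the group of classes $\eta\in\H^1(k,E[n])$ with $\eta_v\in\kappa(U_v)^\perp$ for all $v$. Each $U_v$ has finite index in the compact group $E(k_v)$. By Theorem~\ref{thm:PT}, the group $\kappa(U_v)^\perp$ contains $\kappa(E(k_v))$ with finite index, and the two are equal for $v\notin S$. Hence $\Sel_n(E)$ has finite index in $H$, and $H$ is finite. Apply Lemma~\ref{lem:place} to
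\[
\theta(\eta)=\sum_{v\in S}\inv_v(\xi_v\cup\eta_v)
\]
to obtain a place $w\notin S$.

In the restricted product, let $W$ be the sum of the image of $\H^1(k,E[n])$ and the subgroup $\H^1(k_w,E[n])\times\prod_{v\neq w}\kappa(U_v)$. The group $W$ is open, hence closed, so it equals its double annihilator. By Theorem~\ref{thm:PT}, its annihilator is the image of $\{\eta\in H:\eta_w=0\}$. Since $\theta$ vanishes on this group, the family $(\xi_v)_v$ lies in $W$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:c}}

We first choose the Jacobian.

\begin{lemma}\label{lem:jacobian}
Let $k$ be a global field, let $n\geq 2$, and let $\alpha\in\Br(k)[n]$. There are an $n$-general elliptic curve $E$ and a point $P\in E(k)$ such that, for every place $v$, the order $n_v$ of $\alpha_v$ divides the order of $P$ in $E(k_v)/nE(k_v)$.
\end{lemma}

\begin{proof}
Let $B\subseteq\bA^4_k$ be the open set over which
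\[
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x
\]
is an elliptic curve, and put $P=(0,0)$. Every elliptic curve with a nonzero rational point, over any extension of $k$, occurs in this family. Let $S$ be the finite set of places where $\alpha_v\neq 0$. We impose a nonempty open condition on $B(k_v)$ at each $v\in S$ and at two further places $v_1,v_2$.

At $v\in S$, we require that $mP\notin nE(k_v)$ for each $m\leq n$ that is positive and not divisible by $n_v$. This says that $n_v$ divides the order of $P$ modulo $nE(k_v)$. The scheme of solutions $Q$ of $nQ=mP$ is finite over $B$, so its $k_v$-points have closed image in $B(k_v)$. Thus the condition is open. If $v$ is finite, with uniformizer $\pi$, it holds for the Tate curve $k_v^\times/\pi^{n\bZ}$ and the point $\pi$. If $v$ is real, then $n$ is even, and it holds for $y^2=x^3-x$ and the point $(0,0)$.

Let $v_1$ be a finite place at which $n'$ is a unit and whose residue field has more than two elements. We require the equation to be integral at $v_1$, with discriminant of valuation $1$. An example is a Tate curve whose parameter is a uniformizer, together with a point of nonzero reduction. Under this condition $v_1(j(E))=-1$, so $j(E)$ is not a $p$th power. Moreover, by Tate uniformization, some element of inertia acts on $E[n']$ as $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ in a suitable basis $e_1,e_2$.

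Let $v_2$ be a finite place at which $n'$ is a unit, with residue field $\bF_q$ of size $q>2n'^2$. For each prime $\ell\mid n'$, there are $\ell+1$ elements of norm $q$ in $\bF_{\ell^2}$, and at most two of them lie in $\bF_\ell$. So there is an integer $a$ with $1\leq a\leq n'$ such that $T^2-aT+q$ is irreducible modulo every such $\ell$. Replacing $a$ by $a+n'$ if necessary, we can take $a$ prime to $q$. Since $a\leq 2n'<2\sqrt q$, there is an elliptic curve over $\bF_q$ with Frobenius trace $a$ \cite[Thm.~4.1]{Waterhouse}. It has $q+1-a>1$ rational points, so it has an equation of the above form. We require our equation to reduce to this one at $v_2$.

By weak approximation, some point of $B(k)$ satisfies all these conditions. Let $F$ be the action on $E[n']$ of a Frobenius element at $v_2$. It has no eigenvector modulo any $\ell\mid n'$, so $e_1,Fe_1$ is a basis of $E[n']$. In this basis, $u$ and $FuF^{-1}$ are upper and lower unipotent matrices whose nonzero off-diagonal entries are units. They generate $\SL_2(\bZ/n')$, so $E$ is $n$-general.
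\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:c}]
The case $n=1$ is trivial. Let $n\geq 2$ and $\alpha\in\Br(k)[n]$, and take $(E,P)$ from Lemma~\ref{lem:jacobian}. Let $S$ be the set of places where $\alpha_v\neq 0$.

For $v\in S$, some continuous character of $E(k_v)/nE(k_v)$ takes the value $\inv_v(\alpha_v)$ at $P$. By Theorem~\ref{thm:local}, there is then a torsor $X_v\in\H^1(k_v,E)[n]$ with $[P,X_v]=\alpha_v$. By Lemma~\ref{lem:localindex}, it has a line bundle of degree $n$, so it lifts to a class $\xi_v\in\H^1(k_v,E[n])$ with $\Ob(\xi_v)=0$. Let $U_v\subseteq E(k_v)$ be the kernel of $[-,X_v]$.

Take $w$ and $\xi$ from Proposition~\ref{prop:approx}, and let $(X,D)$ be the pair given by $\xi$. Consider the two Brauer classes
\[
\partial_X(D)\qquad\text{and}\qquad [P,X]-\alpha.
\]
At $v\in S$, the first vanishes by \eqref{eq:shift} and the choice of $U_v$, and the second vanishes because $X$ localizes to $X_v$. At $v\notin S\cup\{w\}$, both vanish because $X(k_v)\neq\emptyset$ and $\alpha_v=0$. The local invariants of a global class sum to zero, so both classes vanish at $w$ as well. Hence both are zero.

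Thus $X$ splits $\alpha$, and $D$ is the class of a line bundle of degree $n$. If $\alpha$ has index $n$, it follows that $X$ has index exactly $n$. If $n\geq 3$ and $\alpha$ is the class of $V$, then $D$ embeds $X$ in $\bP^{n-1}_k$. The class $D+P$ also has degree $n$, and $\partial_X(D+P)=\alpha$, so it embeds $X$ in $V$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:d}}

Finite fields have trivial Brauer group, so we assume throughout that $k$ is infinite.

\begin{proof}[Proof of Theorem~\ref{thm:d}(1)]
We use the descent calculation for $N=6$ in \cite[\S3.4, Figure~1]{AA}. It shows that, for every $\chi'\in\H^1(k,\bZ/6)$ and every $\lambda\in k$ with $\lambda(\lambda-1)(9\lambda-1)\neq 0$, some genus $1$ curve splits the $\mu_6$-gerbe $\chi'\cup\lambda^5(\lambda-1)^4$.

Let $\beta=\chi\cup c$, and set $\lambda=1/(1+cx^3)$. All but finitely many $x\in k$ give an admissible $\lambda$. Since $\lambda-1=-cx^3\lambda$, we have
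\[
\lambda^5(\lambda-1)^4\equiv\lambda^3c^4\pmod{k^{\times 6}}.
\]
It suffices to find an admissible $x$ and a character $\psi$ with $2\psi=0$ and $\psi\cup\lambda=3\beta$. Indeed, we then have $(\psi+4\chi)\cup\lambda^3c^4=3\beta+16\beta=\beta$.

Suppose that the characteristic is not $2$, and let $e\in k^\times$ represent the square class corresponding to $3\chi$. By Lemma~\ref{lem:cubic}, there are infinitely many $x$ for which $(c\lambda)^{-1}=x^3+c^{-1}$ has the form $y^2-ew^2$. For these, $3\chi\cup c\lambda=0$, and we take $\psi=3\chi$.

In characteristic $2$, take $x$ to be a square, so that $k(\sqrt\lambda)=k(\sqrt c)$. This field splits the quaternion class $3\beta$. Hence $3\beta=\psi\cup\lambda$ for some quadratic character $\psi$ \cite[Thm.~9.1.1]{GS}.
\end{proof}

For part (2), let $E$ be an elliptic curve with a rational point $T$ of order $7$. The Weil pairing with $T$ gives an exact sequence
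\begin{equation}\label{eq:seven}
0\to\bZ/7\xrightarrow{\iota}E[7]\to\mu_7\to 0.
\end{equation}
In \cite[Thm.~C]{AA} this sequence is assumed to split. We only need to lift one cohomology class through it.

\begin{lemma}\label{lem:lift}
Suppose that $7$ is invertible in $k$ and that $c\in\H^1(k,\mu_7)$ lifts to $\H^1(k,E[7])$. Then every class $\chi\cup c$ is a value of $\Ob$ on $\H^1(k,E[7])$.
\end{lemma}

\begin{proof}
The Weil pairing is trivial on $\langle T\rangle$. By \eqref{eq:double}, $\Ob$ therefore vanishes on the image of $\iota_*$, over any extension of $k$. Let $\xi$ lift $c$. Over $k(c^{1/7})$ the class $\xi$ lies in the image of $\iota_*$, so this field splits $\Ob(\xi)$.

As in Albert's cyclicity criterion, it follows that $\Ob(\xi)=\chi_0\cup c$ for some $\chi_0$. Indeed, this holds over $k(\mu_7)$ by Kummer theory, and it descends to $k$ by corestriction and the projection formula, since $[k(\mu_7):k]$ is prime to $7$. Now \eqref{eq:quadratic} gives $\Ob(\xi+\iota_*\chi)=(\chi_0\pm\chi)\cup c$, where $\chi$ is arbitrary.
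\end{proof}

We choose $E$ in the family
\[
E_s\colon\quad y^2+(1+s-s^2)xy+(s^2-s^3)y=x^3+(s^2-s^3)x^2,
\]
on which $T=(0,0)$ has order $7$; see~\cite{Kubert}, or \cite[App.~A]{AA} with $\lambda=1-s$. Its discriminant is $s^7(s-1)^7(s^3-8s^2+5s+1)$. Define
\begin{equation}\label{eq:sigma}
\sigma(t)=\begin{cases}(2109-t-8^7t^{-1})/686&\text{in characteristic other than $2$ and $7$,}\\ t+t^{-1}&\text{in characteristic $2$.}\end{cases}
\end{equation}

\begin{proposition}\label{prop:generic}
Suppose that $7$ is invertible in $k$. For the elliptic curve $E=E_{\sigma(t)}$ over $k(t)$, the boundary map $\H^1(k(t),\mu_7)\to\H^2(k(t),\bZ/7)$ of \eqref{eq:seven} kills $t$.
\end{proposition}

\begin{proof}
By restriction and corestriction, we may assume that $\mu_7\subseteq k$, and we fix an isomorphism $\bZ/7\cong\mu_7$. The extension \eqref{eq:seven} is then classified by an element $f\in k(t)^\times/k(t)^{\times 7}$. Up to sign, the boundary of $t$ is the symbol $(t,f)\in\Br(k(t))[7]$. We examine this symbol at each closed point $z$ of $\bP^1_k$.

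Suppose that $\sigma(z)\in\{0,1,\infty\}$. The equation of $E$ reduces at $z$ to $y^2\pm xy=x^3$, where at a pole of $s=\sigma(t)$ we first divide $x$ by $s^4$ and $y$ by $s^6$. The point $T$ reduces to the node. Over the completion at $z$, the curve $E$ is thus a Tate curve. Its subgroup $\mu_7$ consists of points of smooth reduction, so it is a complement to $\langle T\rangle$ in $E[7]$. Hence \eqref{eq:seven} splits over the completion, and $(t,f)$ vanishes there. This case includes $z=0$ and $z=\infty$.

At any other point $z$, the function $t$ is a unit, and the residue of $(t,f)$ is the class of $t(z)^{\pm v_z(f)}$ in $k(z)^\times/k(z)^{\times 7}$. If $E$ has good reduction at $z$, then $E[7]$ is unramified, so $7$ divides $v_z(f)$. Otherwise $\sigma(z)$ is a root of $s^3-8s^2+5s+1$, and $t(z)$ is a $7$th power in $k(z)$ by Lemma~\ref{lem:powers}.

All residues are therefore trivial. By Faddeev's exact sequence \cite[\S6.9]{GS}, the symbol comes from $\Br(k)$. It vanishes over $k(\!(t)\!)$, so it is zero.
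\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:d}(2)]
It suffices to find an elliptic curve $E$ such that every class $\chi\cup c$ is a value of $\Ob$ on $\H^1(k,E[7])$.

In characteristic $7$ we argue as in~\cite{AA}. An elliptic curve over $\bF_7$ with exactly $7$ points has $E[7]\cong\bZ/7\times\mu_7$. Both factors are isotropic, so \eqref{eq:quadratic} and \eqref{eq:double} give $\Ob(\chi,c)=\chi\cup c$ for a suitable choice of this isomorphism.

Now let $7$ be invertible. Since $k$ is infinite, we may multiply $c$ by a $7$th power so that $E=E_{\sigma(c)}$ is smooth. Over $R=k[\![t-c]\!]$, the curve $E_{\sigma(t)}$ is then an elliptic curve and $t$ is a unit. The boundary of $t$ lies in $\H^2(R,\bZ/7)=\H^2(k,\bZ/7)$, where it equals the boundary of $c$ for the curve $E$. This group injects into $\H^2(k(\!(t-c)\!),\bZ/7)$, so the boundary is zero by Proposition~\ref{prop:generic}. Hence $c$ lifts to $\H^1(k,E[7])$, and Lemma~\ref{lem:lift} completes the proof.
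\end{proof}

\appendix
\section{Two identities}\label{app}

\subsection{$N=6$}

The first identity comes from the chord-and-tangent construction on cubic surfaces, as used by Segre and Koll\'ar~\cite{Kollar}.

\begin{lemma}\label{lem:cubic}
Let $k$ be an infinite field of characteristic not $2$, and let $b,e\in k^\times$. For infinitely many $x\in k$, the equation $x^3+b=y^2-ew^2$ has a solution $y,w\in k$.
\end{lemma}

\begin{proof}
Put
\[
F=r^2+b+2ry,\qquad G=r^3+3rb+(3r^2+b)y,\qquad L=8r^3y+3r^4+6r^2b-b^2.
\]
Then $F^3-G^2=(y^2-b)L$ in $\bZ[r,b,y]$. Indeed, at $y=\pm\sqrt b$ we have $F=(r\pm\sqrt b)^2$ and $G=(r\pm\sqrt b)^3$, and the coefficients of $y^3$ and of $y^2$ on the two sides agree.

Given $r\in k^\times$, solve $L=-e^{-3}$ for $y$, and set $x=-eF$ and $w=eG$. Then $x^3+ew^2=y^2-b$. Finally,
\[
x=\frac{1-e^3(r^2-b)^2}{4e^2r^2}
\]
is a nonconstant function of $r$, so it takes infinitely many values.
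\end{proof}

\subsection{$N=7$}

\begin{lemma}\label{lem:powers}
Let $K$ be a field containing a primitive $7$th root of unity, and let $\sigma$ be as in \eqref{eq:sigma}. If $\tau\in K^\times$ and $\sigma(\tau)$ is a root of $s^3-8s^2+5s+1$, then $\tau$ is a $7$th power in $K$.
\end{lemma}

\begin{proof}
In characteristic $2$, the hypothesis reads $\tau^3+\tau^{-3}+1=0$. So $\tau^9=1$ and $\tau=(\tau^4)^7$.

Suppose that the characteristic is not $2$. In $\bZ[u]/(u^3+u^2-2u-1)$, let $\vartheta=u^2+3u+2$. The elements $\vartheta$ and $\vartheta^2=10u^2+23u+9$ have traces $8$ and $54$, and $\vartheta=(u+1)(u+2)$ has norm $-1$. So the characteristic polynomial of $\vartheta$ is $s^3-8s^2+5s+1$. From
\[
u^3=-u^2+2u+1,\qquad u^5=-4u^2+5u+3,\qquad u^7=-14u^2+14u+9,
\]
we obtain
\begin{equation}\label{eq:dickson}
u^7-7\cdot 8\,u^5+14\cdot 8^2u^3-7\cdot 8^3u=2109-686\,\vartheta.
\end{equation}

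The roots of $u^3+u^2-2u-1$ are the elements $\zeta+\zeta^{-1}\in K$ with $\zeta$ of order $7$. We may thus specialize $u$ to one of them in such a way that $\vartheta=\sigma(\tau)$. Let $\eta_1,\eta_2$ be the roots of $Z^2-uZ+8$. The left side of \eqref{eq:dickson} is $\eta_1^7+\eta_2^7$, and the right side is $\tau+8^7\tau^{-1}$. Since $\eta_1^7\eta_2^7=8^7$, it follows that $\tau\in\{\eta_1^7,\eta_2^7\}$. So $\tau$ is a $7$th power in an extension of $K$ of degree at most $2$. Taking norms shows that it is a $7$th power in $K$.
\end{proof}

\end{document}
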